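# Records of every order in the Stern sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *rank* of an index $n$ in Stern's sequence $a$ is the number of $n'<n$ with $a(n')\ge a(n)$. Keramatipour and Shallit classified the indices of rank $0$. We classify the $k$-bit indices of rank $r$ for every $r\ge0$ and every $k\ge 4r+40$. The coefficient $4$ is best possible for our formulas. For fixed $r$, the number of these indices grows linearly in $k$ if $r=2$, $r=i^2$ or $r=i^2-\lfloor i/2\rfloor$. For every other $r$ it is bounded in $k$, and we determine it up to an absolute constant.

## 1. Introduction

Stern's sequence is defined by $a(0)=0$, $a(1)=1$, $a(2n)=a(n)$ and $a(2n+1)=a(n)+a(n+1)$. Say that $n'$ *dominates* $n$ if $n'<n$ and $a(n')\ge a(n)$. The *rank* $\rho(n)$ is the number of dominators of $n$. The indices of rank $0$ are the record-setters. Those of rank $r$ are the $(r+1)$-records of record theory (see [8]).

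### Previous results

The maximum of $a$ on the $k$-bit integers is the Fibonacci number $F_{k+1}$ (Lucas [6], Lehmer [5]). Lansing [4] found the second and third largest values, and Paulin [7] found the $\lfloor k/2\rfloor$ largest. Coons and Tyler [1] determined the maximal order of $a$, and Defant [2] extended this to other bases.

Keramatipour and Shallit [3] listed all indices of rank $0$. For $k\ge12$ there are $\lfloor 3k/4\rfloor-(-1)^k$ with $k$ bits. To my knowledge this is the best previous result on the problem, and no classification was known for any $r\ge1$.

### New results

Write an odd $k$-bit integer ($k\ge3$) in binary as $1w1$. Cut $w$ between every two equal adjacent digits, and let $g_1,\dots,g_s$ be the lengths of the pieces. These *parts* sum to $k-2$. If $w$ begins with $0$, denote the integer by $\langle g_1,\dots,g_s\rangle$. For example, $75=(1001011)_2=\langle1,4\rangle$. Complementing $w$ gives the *mirror* $n^*=3\cdot2^{k-1}-n$.

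Put
$$
b(g,h)=\begin{cases}
0& g\text{ odd},\ h\text{ even},\\
\max\{0,\frac{g-h}2-1\}& g,h\text{ odd},\\
g/2& g\text{ even},\ h\text{ odd},\\
\min\{g,h\}/2& g,h\text{ even},
\end{cases}
\qquad
\ell(g,h)=\begin{cases}
h& g\text{ odd},\ h\text{ even},\\
\infty& g,h\text{ odd},\\
g-1& g\text{ even},\ h\text{ odd},\\
\min\{g-1,h\}& g,h\text{ even}.
\end{cases}
$$

In Table 1, $g,h\ge1$, $i\ge0$, $b=b(g,h)$ and $\ell=\ell(g,h)$. The bracket $[\cdot]$ is $1$ if the enclosed conditions hold and $0$ otherwise.

**Table 1.**

| Row | Integer | Conditions | Entry |
|---|---|---|---|
| A | $\langle k-2\rangle$ | | $0$ |
| A | $\langle k-2\rangle^*$ | | $1$ |
| B | $\langle g,h\rangle$ | | $b(g+2,h)$ |
| B | $\langle g,h\rangle^*$ | $g$ even, $g<h$ | $3g/2$ |
| B | $\langle g,h\rangle^*$ | $h$ even, $h<g$ | $2h+1-\frac h2[g\text{ even}]$ |
| C | $\langle 2i+1,g,h\rangle$ | $g$ even or $g\ge2i+1$ | $b+\sum_{j=0}^{i-1}\min\{\ell,2j+1\}+c_C$ |
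| D | $\langle 1,2i+1,g,h\rangle$ | $g$ even or $g\ge\max\{3,2i-1\}$ | $b+\sum_{j=0}^{i-1}\min\{\ell,2j\}+c_D$ |
| E | $\langle1,1,2i+1,2,h\rangle$ | $i\ge2$ | $i+6$ |
| E | $\langle1,3,2i+1,2,h\rangle$ | $i\ge1$ | $i+2+2[i=1]$ |
| E | $\langle1,3,2i+1,g,2\rangle$ | $i\ge2$, $g\ge5$ | $2i+3+[g\text{ even}]$ |
| E | $\langle1,3,2i+1,4,h\rangle$ | $i\ge3$ | $3i+5$ |

Here
$$c_C=[i=1,\ \ell\ge4]+[i\ge2,\ g\in\{2i+1,2i+3\}]+[i=2,\ g=5],$$
and $c_D$ is given by the first applicable line of
$$
c_D=\begin{cases}
2[g\ne2]& i=0,\\
\lfloor i/2\rfloor+4& g=2i-1,\\
0&\ell\le2i,\\
\lfloor i/2\rfloor&\ell=2i+1,\\
\lceil i/2\rceil&\ell\ge2i+2.
\end{cases}
$$

**Theorem 1.** *Let $r\ge0$ and $k\ge4r+40$. A $k$-bit integer $n$ has $\rho(n)\le r$ if and only if it appears in Table 1 with entry at most $r$. In that case $\rho(n)$ equals the entry.*

The statement is false for $k=4r$, for every $r\ge10$ (Section 7).

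The integers with entry $0$ are:

- $\langle k-2\rangle$;
- $\langle g,h\rangle$ with $g$ odd and either $h$ even or $g\le h$;
- $\langle1,g,h\rangle$ with $g$ odd and either $h$ even or $g\le h+2$;
- $\langle1,3,k-8,2\rangle$, for odd $k$.

This is the list of [3], so the case $r=0$ recovers that theorem for $k\ge40$.

Let $N_r(k)$ be the number of $k$-bit integers of rank exactly $r$. Table 1 determines it for $k\ge4r+40$. For example, when $k\ge44$,
$$N_1(k)=\tfrac{k+20}4,\quad \tfrac{k+1}2,\quad \tfrac{k+26}4,\quad \tfrac{k-1}2\qquad\text{for }k\equiv0,1,2,3\pmod 4\text{ respectively}.$$

For the general case put
$$\Omega=\{2\}\cup\{i^2:i\ge0\}\cup\{i^2-\lfloor i/2\rfloor:i\ge0\}=\{0,1,2,3,4,8,9,14,16,23,25,\dots\}.$$
Let $\tau$ be the number-of-divisors function. Let $\tau_k(r)$ count the divisors $d$ of $r$ with $d+r/d\equiv k\pmod2$.

**Theorem 2.** *Let $k\ge4r+40$. The implied constants below are absolute.*

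*(a) If $r\in\Omega$, then $N_r(k)=\kappa k+O(1+\sqrt r)$, with $\kappa$ as follows.*

| | $r\in\{0,2\}$ | $r=i^2,\ i\ge2$ | $r=i^2-\lfloor i/2\rfloor,\ i\ge1$ |
|---|---|---|---|
| $k$ even | $3/4$ | $1/2$ | $1/4$ |
| $k$ odd | $3/4$ | $1/4$ | $1/2$ |

*(b) If $r\notin\Omega$, then*
$$N_r(k)=\gamma\sqrt r+\tau_k(r)+\frac{\tau(4r-1)+\tau(4r-3)}2+O(1),$$
*where $\gamma=7/2$ for even $k$, and $\gamma=3+[k+2r\equiv3\ (\mathrm{mod}\ 4)]$ for odd $k$.*

Summing over $k$, the number of $n\le X$ of rank $r$ is asymptotic to $\frac38(\log_2X)^2$ for $r\in\{0,2\}$ and to $\frac3{16}(\log_2X)^2$ for the other $r\in\Omega$. It is $O_r(\log X)$ for $r\notin\Omega$.

Like [3] and [7], we start from the standard matrix product for $a(n)$. The ordering of the values with at most two parts, and the fact that they exceed the other $k$-bit values, are due to Paulin [7]. We derive these again in our notation. The proofs are self-contained and use no computer search. All decimals come from evaluating explicit elements of $\mathbb Q(\sqrt5)$, and "$\approx$" means an error below $10^{-5}$.

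## 2. Order and value

Fix $r\ge0$ and $k\ge4r+40$. Put
$$\varphi=\frac{1+\sqrt5}2,\qquad q=\varphi^{-1},\qquad t=-q^2,\qquad v(n)=\frac{\sqrt5\,a(n)}{\varphi^{k+1}}.$$
We call $v(n)$ the *value* of $n$. The letters $P$ and $R$ denote lists of parts, possibly empty.

### Order

Unmirrored $k$-bit integers precede mirrored ones, and mirroring reverses order. If all parts of $P$ are odd, the $k$-bit integers whose codes extend $P$ are ordered by
$$
\langle P,1,\dots\rangle<\langle P,3,\dots\rangle<\cdots<\langle P,m\rangle<\cdots<\langle P,4,\dots\rangle<\langle P,2,\dots\rangle. \tag{1}
$$
Dots inside a code stand for at least one further part. To see (1), note that the piece following $P$ starts with $0$. Cutting it after an odd number of digits produces $00$ instead of $01$. Cutting it after an even number produces $11$ instead of $10$.

### Value

Let $Q=\begin{pmatrix}1&1\\1&0\end{pmatrix}$ and $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Appending the digit $0$ or $1$ to $n$ multiplies the row $(a(n),a(n+1))$ by $QJ$ or $JQ$ respectively. Since $J^2=I$ and $(1,1)J=(1,1)$, both $\langle g_1,\dots,g_s\rangle$ and its mirror have
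$$a=(1,1)\,Q^{g_1}JQ^{g_2}\cdots JQ^{g_s}(1,1)^T.$$
Pass to the orthonormal eigenbasis of $Q$ proportional to $(\varphi,1)$, $(-1,\varphi)$. The value becomes
$$
V(g_1,\dots,g_s)=z\,\Lambda^{g_1}S\Lambda^{g_2}\cdots S\Lambda^{g_s}z^T, \tag{2}
$$
where
$$z=(1,q^3),\qquad \Lambda=\begin{pmatrix}1&0\\0&t\end{pmatrix},\qquad S=\frac1{\sqrt5}\begin{pmatrix}2&1\\1&-2\end{pmatrix}.$$
Since $Sz^T=z^T$, appending a final part $0$ does not change $V$. An odd integer with $k-c$ bits has value $q^c$ times $V$ of its code.

For $P=(g_1,\dots,g_p)$ write $z\Lambda^{g_1}S\cdots\Lambda^{g_p}S=\alpha_P(1,e_P)$, and put $\beta_P=2\alpha_P/\sqrt5$. Then $\alpha_\emptyset=1$, $e_\emptyset=q^3$, and
$$
\alpha_{P,g}=\alpha_P\,\frac{2+e_Pt^g}{\sqrt5},\qquad e_{P,g}=\frac{1-2e_Pt^g}{2+e_Pt^g}. \tag{3}
$$
If $0<e_P<\varphi$, then $-q<e_Pt^g<q^3$. By induction, $\alpha_P>0$ and $q^3<e_P<\varphi$ for every nonempty $P$. We need the following cases.

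| $P$ | $\emptyset$ | $(1)$ | $(3)$ | $(1,1)$ | $(1,3)$ |
|---|---|---|---|---|---|
| $\alpha_P$ | 1 | .85410 | .88854 | .67376 | .75078 |
| $e_P$ | $q^3$ | $q$ | .51655 | .83458 | .54381 |
| $\beta_P$ | .89443 | .76393 | .79474 | .60263 | .67151 |

Multiplying out (2) gives
$$
V(P,g,h)=\frac{\alpha_P}{\sqrt5}\left(2+e_Pt^g+q^3t^h-2e_Pq^3t^{g+h}\right). \tag{4}
$$

**Lemma 3.** *If $R$ has at least one, two or three parts, then $V(P,R)$ is at most, respectively,*
$$\alpha_P(1+q^7e_P),\qquad \alpha_P(.910+.061e_P),\qquad \alpha_P(.841+.052e_P).$$
*If $g$ is odd and $R$ has at least two or three parts, then $V(P,g,R)$ is at most $.941\beta_P$ or $.867\beta_P$ respectively.*

*Proof.* Let $R'$ be the reversal of $R$. Since $S$ and $\Lambda$ are symmetric,
$$V(P,g,R)=\alpha_P\alpha_{R'}(1+e_Pe_{R'}t^g),$$
which increases with $t^g$. So replacing a positive part by $2$ cannot decrease $V$. Neither can replacing a final $2$ by $0$, that is, deleting it. We may therefore take $R=(2)$, $(2,2)$ or $(2,2,2)$. The corresponding columns $\Lambda^2z^T$, $\Lambda^2S\Lambda^2z^T$, $\Lambda^2S\Lambda^2S\Lambda^2z^T$ are
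$$(1,q^7)^T,\qquad \approx(.90983,.06075)^T,\qquad \approx(.84095,.05144)^T.$$
This proves the first claim. For odd $g$, also replace $t^g<0$ by $0$. The row preceding $R$ then becomes $\beta_P(1,\frac12)$, which gives the second claim. ∎

By (4) and Lemma 3, odd $k$-bit integers satisfy
$$
v>.854\ \text{ if }s\le2,\qquad v<.8533\ \text{ if }s\ge3. \tag{5}
$$

**Lemma 4.** *Exactly six integers below $2^{k-1}$ have value above $.555$. Two have value $\approx.61803$ and four have value $\approx.56231$.*

*Proof.* If the odd part of the integer has at most $k-2$ bits, its value is at most $q^2(1+q^{10})<.39$. Consider odd integers with $k-1$ bits. The two with one part have value $\approx q$. Those with at least three parts have value below $.8533q<.53$. By (4), those with two parts have value $\approx q\beta_\emptyset(1+q^3t^\mu/2)$, where $\mu$ is the smaller part. This is $\approx.56231$ for the four integers with $\mu=2$, and is below $.5542$ otherwise. ∎

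## 3. Reduction to five parts

Call a $k$-bit integer *good* if its rank is at most $r$, and *bad* otherwise. We must show that integers outside Table 1 are bad. For an integer in the table, we must show that its rank and its entry are equal or both exceed $r$.

**Lemma 5.** *The quantity $\min\{\rho(n),r+1\}$ is unchanged if any collection of bad integers is ignored in counting the dominators of $n$.*

*Proof.* Suppose $n$ has a bad dominator, and let $n'$ be the least one. Domination is transitive. So the dominators of $n'$, of which there are more than $r$, all dominate $n$, and none of them is bad. ∎

For each of the five lists $P$ tabulated above, let $W_P$ consist of the $r+1$ integers $\langle P,g,h\rangle$ with $k$ bits and $g=13,15,\dots,2r+13$. Here $h\ge21$, so by (4) they all have value $\approx\beta_P$. Let $W'$ be the analogue of $W_\emptyset$ with $k-1$ bits. Its elements have value $\approx q\beta_\emptyset\approx.55279$.

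A $k$-bit integer that follows one of these sets, and has smaller value than all its elements, is bad.

**Lemma 6.** *A good integer is odd. It either has at most two parts, or equals $\langle P,2i+1,g,h\rangle$ with $P\in\{\emptyset,(1),(1,1),(1,3)\}$.*

*Proof.* Let $n=2n'$. If $n'$ is even, then $v(n)<.39$. If $n'$ is odd and begins with the digits $100$, its first part is $1$, so $v(n)\le q\alpha_{(1)}(1+q^8)<.54$. In both cases $W'$ shows that $n$ is bad. Otherwise $n$ follows $W_{(1)}$ and $v(n)=v(n')<.62$, so again $n$ is bad.

The following table covers every odd integer not listed in the lemma. Positions come from (1) and bounds from Lemma 3. After the first line, the integers are unmirrored.

| Parts | Condition | Value below | Follows |
|---|---|---|---|
| $\ge3$ | mirrored, or $g_1$ even | .854 | $W_\emptyset$ |
| $\ge4$ | $g_1\ge5$ odd, or $g_1=3$ and $g_2$ even | .776 | $W_{(3)}$ |
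| $\ge4$ | $g_1=3$, $g_2$ odd | .748 | $W_{(1)}$ |
| $\ge4$ | $g_1=1$, $g_2$ even | .746 | $W_{(1)}$ |
| $\ge5$ | $g_1=1$, $g_2\ge5$ odd | .663 | $W_{(1,3)}$ |
| $\ge5$ | $(g_1,g_2)=(1,3)$, $g_3$ even | .663 | $W_{(1,3)}$ |
| $\ge5$ | $(g_1,g_2)=(1,1)$, $g_3$ even | .596 | $W_{(1,1)}$ |
| $\ge6$ | $(g_1,g_2)=(1,3)$, $g_3$ odd | .583 | $W_{(1,1)}$ |
| $\ge6$ | $(g_1,g_2)=(1,1)$, $g_3$ odd | .523 | $W'$ |

In each line, every element of the last set is a dominator. ∎

Call the $k$-bit integers listed in Lemma 6 *candidates*. By Lemma 5, we need only count dominators that are candidates or lie below $2^{k-1}$. Lemma 3 bounds the values of the candidates $\langle P,2i+1,g,h\rangle$:
$$
v<.719\ \text{ for }P=(1),\qquad v<.632\ \text{ for }P=(1,3),\qquad v<.568\ \text{ for }P=(1,1). \tag{6}
$$

## 4. Blocks, and rows A and B

Let all parts of $P$ be odd. The *block* $\mathcal B(P)$ consists of the $k$-bit integers $\langle P,g,h\rangle$ with $g\ge1$ and $h\ge0$. The sum $m=g+h$ is fixed. The case $h=0$ means $\langle P,m\rangle$. We call this the *top* of the block; it has $\ell=0$.

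**Lemma 7.** *If $P\ne\emptyset$, an element of $\mathcal B(P)$ with smaller $\ell$ has strictly larger value. For $h\ge1$, the number of dominators of $\langle P,g,h\rangle$ within its block is $b(g,h)$ if $P\neq\emptyset$, and $b(g+2,h)$ if $P=\emptyset$.*

*Proof.* Write $q^3/e_P=q^{2\theta}$. Then $\theta=0$ for $P=\emptyset$, and $0<\theta<2$ otherwise. By (4), the values in the block are ordered as $\psi=t^g+q^{2\theta}t^h$. Put $M=m+\theta$.

If $m$ is odd, then $\psi=q^{2\lambda}-q^{2(M-\lambda)}$, where $\lambda=g$ if $g$ is even and $\lambda=h+\theta$ if $h$ is even. This strictly decreases in $\lambda$.

If $m$ is even, then $\psi=(-1)^g(q^{2\lambda}+q^{2(M-\lambda)})$, where $\lambda=\min\{g,h+\theta\}\le M/2$. The bracket strictly decreases in $\lambda$.

For $0<\theta<2$, the values $\ell=0,1,2,3,\dots$ correspond to $\lambda=\theta,2,2+\theta,4,\dots$. This gives the first assertion. Combining these descriptions with (1), the dominators $(g',h')$ are as follows.

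| | $0<\theta<2$ | $\theta=0$ |
|---|---|---|
| $g$ odd, $h$ even | none | none |
| $g,h$ odd | odd $g'\in[h+2,g-2]$ | odd $g'\in[h,g-2]$ |
| $g$ even, $h$ odd | even $h'\in[0,g-2]$ | even $h'\in[0,g]$ |
| $g,h$ even | even $h'\in[0,\min\{g,h\}-2]$ | even $h'\in[0,\min\{g,h-2\}]$ |

Counting them finishes the proof. ∎

By (5) and Lemma 4, an integer with at most two parts can be dominated only by elements of $\mathcal B(\emptyset)$ and their mirrors. The top has the strictly largest value in $\mathcal B(\emptyset)$. With Lemma 7, this proves the unmirrored rows A and B.

For $n\in\mathcal B(\emptyset)$, let $T$ count the elements of this block with value at least $v(n)$, including $n$. Mirroring preserves values and reverses order, so
$$\rho(n^*)=T+(T-1-\rho(n))\ge T.$$
The proof of Lemma 7 gives $T$ in each case.

- The top has $T=1$.
- If $g\ne h$ and $\mu=\min\{g,h\}$ is even, then $T=\mu+1$.
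- Otherwise $T\ge(k-2)/2>r$, so $n^*$ is bad.

Substituting gives the mirrored rows A and B.

## 5. Rows C and D

Let $P$ be one of the four lists in Lemma 6. *Block $i$* will mean $\mathcal B(P,2i+1)$. Let $m_i$ be its sum $g+h$, and put $x_i=e_Pq^{4i+2}<1/3$. By (3) and (4), with $x=x_i$,
$$V(P,2i+1,g,h)=\frac{\alpha_P}5f,\qquad f=(2-x)(2+q^3t^h)+(1+2x)\,t^g(1-2q^3t^h).$$
Define the *offset* of this element to be $\varepsilon=(1+2x)t^g$ if $g\le h$, and $\varepsilon=(2-x)q^3t^h$ if $h<g$. Then
$$
|f-(4-2x+\varepsilon)|\le3q^{2\max\{g,h\}}. \tag{7}
$$
Put
$$G_p(x)=\begin{cases}(2-x)q^{2p+3}&p\text{ even},\\(1+2x)q^{2p+2}&p\text{ odd},\end{cases}\qquad H_g(x)=-(1+2x)q^{2g}.$$
Note that $G_0(x)>G_1(x)>\cdots>0$. A positive offset equals $G_\ell(x)$. If $g\le h$ and $g$ is odd, the offset is $H_g(x)$. For $y>x$ and $p\ge0$ we have directly
$$
2(y-x)+G_p(x)-G_p(y)\ge(2-2q^4)(y-x). \tag{8}
$$

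In the rest of this section, either $P=\emptyset$ and $x_i=q^{4i+5}$ (row C), or $P=(1)$ and $x_i=q^{4i+3}$ (row D). We have $m_i=k-3-2i$ and $m_i=k-4-2i$ respectively. Call $g$ *permitted* if it satisfies the condition in that row of Table 1.

### 5.1 Comparing two blocks

We first count the dominators in an earlier block with the error in (7) omitted. We also record a margin that will absorb this error.

**Lemma 8.** *Let $0\le j<i$, $x=x_i$ and $y=x_j$. Put $L=2j+1$ in row C and $L=2j$ in row D. Let either $\varepsilon=G_\ell(x)$ with $\ell\ge1$, or $\varepsilon=H_g(x)$ with $g$ odd and permitted. In the second case set $\ell=\infty$; conditions on $g$ below refer only to that case. Put*
$$\Delta=2(y-x)+\varepsilon,\qquad \nu=\#\{p\ge0:G_p(y)\ge\Delta\}.$$
*Then $\nu=\min\{\ell,L\}+\chi$, where $\chi=0$ apart from the following cases.*

- *Row C: $\chi=1$ if $i=1$ and $\ell\ge4$; or if $j=i-1\ge1$ and $g\in\{2i+1,2i+3\}$; or if $(i,j,g)=(2,0,5)$.*
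- *Row D with $g=2i-1$: $\chi=4$ if $j=i-1$, and $\chi=1$ if $(i-2)/2\le j\le i-2$.*
- *Row D otherwise: $\chi=1$ if $\ell=2i+1$ and $2j\ge i$; or if $\ell\ge2i+2$ and $2j\ge i-1$.*

*Moreover, $\Delta>x^2$ and $|G_p(y)-\Delta|\ge x^2$ for all $p$. If $\ell\le3$ and $i\ge2$, then $|G_p(y)-\Delta|\ge x$ for all $p$.*

*Proof.* We have $y=q^{2L+3}$ and $x\le q^4y$, so $1.708y<2(y-x)<2y$.

Suppose $\ell\le L$. By (8), $\Delta-G_\ell(y)>x$. For both parities of $\ell$ we have $G_{\ell-1}(y)-G_\ell(x)\ge(1-2q^3)q^{2\ell}$. Hence
$$G_{\ell-1}(y)-\Delta\ge(\varphi^3-4)y>x.$$
So $\nu=\ell$, with the required margins.

Now let $\ell>L$. Then $\varepsilon<G_L(x)$, so the previous paragraph gives $G_p(y)-\Delta>x$ for all $p<L$. Put $\Theta=G_L(y)-\Delta$.

*Row C.* Here $\varepsilon\ge H_{2i+1}(x)>-.64y$, so $\Delta>1.06y$. Also $G_{L+1}(y)=q^2y(2-y)<.77y$. Thus no $p>L$ is counted, with margin greater than $x$, and only the sign of $\Theta$ remains. Since $G_L(y)=\varphi y(1+2y)$,
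$$\Theta/x=-\varepsilon/x-K,\qquad K=\varphi^{4(i-j)}(q^2-2\varphi y)-2.$$
The number $-\varepsilon/x$ is negative for finite $\ell$. It lies in $(4.23,4.35)$ for $g=2i+1$, equals $q(1+2x)$ for $g=2i+3$, and lies in $(0,.093)$ for $g\ge2i+5$.

- If $i=1$, then $K=q-2$. We have $\varepsilon/x\ge\varphi$ for $\ell\le3$ and $\varepsilon/x\le2q^2$ for $\ell\ge4$. So $\Theta>0$ exactly when $\ell\ge4$.
- If $j=i-1\ge1$, then $K=q-2\varphi^5y\in(.32,q)$. So $\Theta>0$ exactly when $g\in\{2i+1,2i+3\}$.
- If $(i,j)=(2,0)$, then $K=\sqrt5$. So $\Theta>0$ exactly when $g=5$.
- Otherwise $K>13$ and $\Theta<0$.

In these cases $|\Theta|>.2x$, except possibly when $j=i-1\ge1$ and $g=2i+3$. There $\Theta>2qx^2>x^2$. If $L<\ell\le3$ and $i\ge2$, then $j=0$ and $\Theta<-2x$.

*Row D.* First take $g=2i-1$ and $j=i-1$. Since $g$ is permitted, $i\ge2$. Then
$$\Delta=y(q^5-2\varphi x)>.07y,\qquad G_{L+3}(y)=q^5y(1+2y),\qquad G_{L+4}(y)<.043y.$$
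Hence $\nu=L+4$, with margin at least $x^2$.

In all other cases $\varepsilon\ge H_{2j+3}(x)>-.26y$. So $\Delta>1.44y$, while $G_{L+1}(y)=qy(1+2y)<.91y$. Again only $\Theta$ remains. Since $G_L(y)=y(2-y)$,
$$\Theta=2x-y^2-\varepsilon,\qquad \Theta/x=(2-\varepsilon/x)-\varphi^{1-4u},\qquad u=2j+1-i.$$
To two decimals, $\varphi^{1-4u}$ is $76.01,\ 11.09,\ 1.62,\ 0.24$ for $u=-2,-1,0,1$. This gives the following table.

| Case | $2-\varepsilon/x$ | $\Theta>0$ exactly when |
|---|---|---|
| $\ell\le2i-1$ | below $-2$ | never |
| $\ell=2i$ | $x$ | never, since $\Theta=x^2-y^2<-x^2$ |
| $\ell=2i+1$ | in $(1.33,1.39)$ | $u\ge1$ |
| $2i+2\le\ell<\infty$, or $g\ge2i+1$ | in $(1.70,3.74)$ | $u\ge0$ |
| $g=2i-1$ | in $(13,14)$ | $u\ge-1$ |

Outside the second line, $|\Theta|>.08x>x^2$. If $\ell\le3$ and $i\ge2$, the first line applies and $\Theta<-2x$. ∎

Summing $\chi$ over $0\le j<i$ gives exactly $c_C$ or $c_D$, for each $i\ge1$.

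### 5.2 The exact count

Let $n=\langle P,2i+1,g,h\rangle$ with $h\ge1$.

**Large $i$.** If $i\ge r+2$, the tops of blocks $1,\dots,r+1$ dominate $n$. In row C this follows from (5). In row D these tops have value above $.75$ by (7), and we use (6). So $n$ is bad. Its entry, if it has one, is at least $i-1>r$.

From now on assume $i\le r+1$. Then
$$
m_i\ge4r+36-2i\ge2i+32. \tag{9}
$$

**Dominators outside the blocks.** If $g\ge2$, the offset is at least $-(2-x_i)q^5$. By (7),
$$v(n)>\frac{\alpha_P}5(2-x_i)(2-q^5)-10^{-5}.$$
This exceeds $.729$ in row C. In row D it exceeds $.641$ if $i\ge1$, and $.575$ if $i=0$.

Compare these bounds with (1), (6) and Lemma 4. For $g\ge2$, every dominator that we need to count lies in one of the blocks $0,\dots,i$. The only exception is that the two integers of value $\approx.61803$ may dominate in row D when $i=0$.

**The case $i=0$.** By (7), the elements of $\mathcal B(1,1)$ with $\ell=0,\dots,5$ have values approximately
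$$
.67376,\quad .63932,\quad .61301,\quad .60798,\quad .60415,\quad .60341. \tag{10}
$$
In row D, the choice $g=1$ gives value $\approx.50658$, which is bad by comparison with $W'$. For $g\ge2$, the two exceptional integers dominate exactly when $\ell\ge2$, that is, when $g\ne2$. The count is $b+2[g\ne2]$.

In row C the count is $b$ for $g\ge2$. For $g=1$, the integer is the top of $\mathcal B(1,1)$. Earlier candidates lie in that block or have five parts, so the count is $0=b$.

Now let $i\ge1$ and $x=x_i$.

**The case $m_i\ge10i+20$.** Averaging with (9) gives
$$
m_i\ge4i+2r+28. \tag{11}
$$
In every block $j\le i$, the error in (7) is at most $3q^{10i+20}<x^2/100$.

Suppose first that $g$ is not permitted. The offset is then $H_g(x)$. With $y=x_{i-1}$ we have
$$2(y-x)+H_g(x)<-x/10.$$
Indeed $H_g(x)\le-\varphi^3y$, except in row D with $i=g=1$, where the left side equals $-q^4x$. The elements of block $i-1$ with $g',h'\ge2i+10$ have offsets of absolute value at most $2q^{4i+20}<x/100$. So they all dominate $n$. By (11), there are $m_i-4i-17>r$ of them, and $n$ is bad.

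Now let $g$ be permitted. In a block $j<i$, the elements with positive offset have offsets $G_p(x_j)$ for distinct $p$, and every $p\le2i+5$ occurs.

If $g\le h$ or $h$ is even, the offset of $n$ is covered by Lemma 8. The margins in that lemma exceed the errors, so block $j$ contains exactly $\nu$ dominators. Sum over $j$ and add $b$ from Lemma 7. The result is the entry in Table 1. Here we use $\max\{g,h\}\ge5i+10$: so large a $g$ triggers no correction, and so large an $\ell$ gives the same entry as $\ell=\infty$.

It remains to treat odd $h<g$. If $h\le2i+12$, then $b\ge m_i/2-h-1>r$ by (11), so the rank and the entry both exceed $r$. Otherwise the offset lies between $H_{2i+5}(x)$ and $G_{2i+2}(x)$. Lemma 8 gives the same $\nu$ at these two endpoints, so that count and its margin hold throughout the interval. We again obtain the entry.

**The case $m_i<10i+20$.** By (9), $r<3i-4$, so $i\ge2$. Elements with $\ell\le3$ in blocks $j\le i$ have $\max\{g,h\}\ge2i+28$. Their errors in (7) are therefore below $x/100$.

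Suppose $n$ has $\ell\le3$. The last assertion of Lemma 8 decides its comparison with each element of block $j<i$ having $\ell'\le3$. The element with $\ell'=3$ does not dominate $n$. By Lemma 7, neither does any element with $\ell'>3$. So block $j$ contains exactly $\min\{\ell,L\}$ dominators, and the count equals the entry.

If $n$ has $\ell>3$, its value is below that of the element with $\ell=3$ in its block. It therefore has at least $\sum_{j<i}\min\{3,2j\}=3i-4>r$ dominators. Its entry, if it has one, is also at least $3i-4$.

This completes rows C and D.

## 6. Row E

Let $P=(1,1)$ or $(1,3)$, and let $n=\langle P,2i+1,g,h\rangle$ with $h\ge1$. Lemma 3 gives $v(n)\le.941\beta_P$.

For $j\le r+1$ we have $m_j\ge2j+29$, and the top of block $j$ has value $\approx\beta_P(1-x_j/2)$. For $j\ge1$ this exceeds $.97\beta_P$. Hence, if $i\ge r+2$, then $n$ is bad, and any entry it has exceeds $r$. So assume $i\le r+1$.

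For $\ell\le4$, the error in (7) is at most $3q^{4i+50}$. By (8), for fixed $\ell\le4$ the value strictly increases with $i$ in this range. The main terms $\frac{\alpha_P}5(4-2x_i+G_\ell(x_i))$ that we need are:

| $P$ | $\ell$ | $i=0$ | $i=1$ | $i=2$ | $i=3$ | $i\to\infty$ |
|---|---|---|---|---|---|---|
| $(1,1)$ | 0 | .50658 | | | | |
| $(1,1)$ | 1 | | .54796 | .55711 | | .55867 |
| $(1,1)$ | 2 | | | | | .54829 |
| $(1,3)$ | 0 | .60177 | | | | |
| $(1,3)$ | 1 | .56925 | .61476 | .62139 | | .62253 |
| $(1,3)$ | 2 | | .60171 | .60961 | | .61096 |
| $(1,3)$ | 3 | | | .60252 | .60363 | .60382 |
| $(1,3)$ | 4 | | | | | .60213 |

A good integer has value above $.55277$, because it follows $W'$. For $P=(1,3)$ it has value above $.60262$, because it follows $W_{(1,1)}$. By Lemma 7 and the table, only four cases survive:

- $P=(1,1)$, $\ell=1$, $i\ge2$;
- $P=(1,3)$, $\ell\in\{1,2,3\}$, $i\ge\ell$.

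These are the four rows E. We count their dominators, ignoring bad integers.

For $P=(1,1)$, the dominators are the six integers of Lemma 4 and the tops of blocks $1,\dots,i$. The total is $i+6$.

For $P=(1,3)$, Lemma 4, Lemma 7, (6), (10) and the preceding table give the following counts.

| Source of dominators | $\ell=1$ | $\ell=2$ | $\ell=3$ |
|---|---|---|---|
| integers below $2^{k-1}$ | $2[i=1]$ | 2 | 2 |
| $\mathcal B(1,1)$ | 2 | 3 | 5 |
| tops of blocks $1\le j<i$ | $i-1$ | $i-1$ | $i-1$ |
| $\ell'=1$ in blocks $1\le j<i$ | 0 | $i-1$ | $i-1$ |
| $\ell'=2$ in blocks $2\le j<i$ | 0 | 0 | $i-2$ |
| block $i$ | 1 | $[g\text{ even}]$ | 2 |

The totals are $i+2+2[i=1]$, $\ 2i+3+[g\text{ even}]$ and $3i+5$. This completes the proof of Theorem 1. ∎

## 7. Sharpness and counting

### Sharpness

Let $r\ge10$ and $k=4r$. The integer $\langle2r-1,2,2r-3\rangle$ lies in row C with entry $r$. By (1) and (5), which need only $k\ge40$, it is dominated by the $r$ two-part integers with first part $1,3,\dots,2r-1$. It is also dominated by $\langle2r-3,2,2r-1\rangle$, which has the same value by transposing (2). Its rank therefore exceeds $r$, and the statement of Theorem 1 fails at $k=4r$.

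### Proof of Theorem 2

We count the integers in Table 1 with entry $r$.

First fix $g+h=m$. The equation $b(g,h)=0$ has $m/2+O(1)$ solutions for odd $m$, and $m/4+O(1)$ for even $m$. For $1\le\sigma<m/4$, the solutions of $b(g,h)=\sigma$ are:

- $(2\sigma,\,m-2\sigma)$;
- $(m-2\sigma,\,2\sigma)$, if $m$ is even;
- $(m/2+\sigma+1,\ m/2-\sigma-1)$, if $m$ and $m/2+\sigma$ are even.

Rows A, B and E contribute $O(1)$, with one exception. For $r=0$, row B contributes $k/4+O(1)$ when $k$ is even and $k/2+O(1)$ when $k$ is odd.

In rows C and D, call an element *generic* if $\ell\ge2i+2$ and $g\notin\{1,3,\dots,2i+3\}$. Its entry is $p_i+b$, where
$$p_i=i^2+[i=1]\ \text{ in row C},\qquad p_i=i^2-\lfloor i/2\rfloor+2[i=0]\ \text{ in row D}.$$
These numbers make up $\Omega$. The only value common to the two rows is $2$. Recall that $m_i$ is odd in row C when $k$ is even, and odd in row D when $k$ is odd.

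**Generic elements with $p_i=r$.** Such a block contributes $k/2+O(1+\sqrt r)$ if $m_i$ is odd, and $k/4+O(1+\sqrt r)$ if $m_i$ is even. Together with row B, this gives the term $\kappa k$.

**Generic elements with $p_i<r$.** Each row has $\sqrt r+O(1)$ such indices $i$. Put $\sigma=r-p_i$. By (9) and $p_i\ge i$, we have $m_i>4\sigma$. The solutions listed above are generic when $\sigma\ge i+2$, which holds for all but $O(1)$ of these $i$.

For even $k$, row C gives one solution per block. Row D gives two, and a third when $(k-4)/2+r+\lfloor i/2\rfloor$ is even. That happens for half of the indices, up to $O(1)$.

For odd $k$, row D gives one solution per block. Row C gives two, and for $i\ge2$ a third exactly when $(k-3)/2+r$ is even.

In both cases the total is $\gamma\sqrt r+O(1)$.

**Nongeneric elements.** An element with entry $r$ has $i\le r+1$. If it has $\ell\ge3$, then $r\ge3i-4$, and so $m_i\ge10i+20$ by (9). Hence there is no overlap between the cases $\ell\le2i+1$ and $g\in\{2i-1,2i+1,2i+3\}$. The same bounds show that every solution $(i,\ell)$ of the equations below is realized by exactly one $k$-bit integer.

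In each of the cases $\ell=2i+1$, $g=2i-1$, $g=2i+1$ and $g=2i+3$, the entry is a strictly increasing function of $i\ge3$. These cases contribute $O(1)$.

The remaining elements have $\ell=2u-1$ or $\ell=2u$ with $1\le u\le i$. By Table 1, their entry equals $r$ exactly when the following holds.

| | Row C | Row D |
|---|---|---|
| $\ell=2u-1$ | $4r-3=(2u-1)(4i-2u+3)$ | $4r-1=(2u-1)(4i-2u+1)$ |
| $\ell=2u$, $k$ even | $r=u(2i-u)$ | $r=u(2i-u)$ |
| $\ell=2u$, $k$ odd | $r=u(2i-u+1)$ | $r=u(2i-u-1)$ |

For $r=0$ there are $O(1)$ solutions, so let $r\ge1$. The first line counts the factorizations $dd'$ with $d<d'$ of $4r-3$ and of $4r-1$, since the required congruence between $d$ and $d'$ modulo $4$ is automatic. It contributes $\frac12(\tau(4r-3)+\tau(4r-1))+O(1)$.

In the applicable one of the other two lines, each column counts, up to $O(1)$, the factorizations $r=dd'$ with $d\le d'$ and $d+d'\equiv k\pmod2$. Together the two columns contribute $\tau_k(r)+O(1)$.

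Adding the contributions proves (b). Since $\tau(n)=O(\sqrt n)$, it also proves (a). ∎
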